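\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\nil}{\varnothing}

\begin{document}

\title[A short proof of the girth alternative]{A short proof of the girth alternative \\ for mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakamura proved that a finitely generated subgroup of the mapping class group of a compact orientable surface is virtually abelian or else is non-cyclic of infinite girth. We give a short proof, with no restriction on the surface or on the subgroup. It plays ping-pong with a single element, after Neumann's lemma has put the generators in general position. From the theory of subgroups of mapping class groups it quotes only Ivanov's theorem on irreducible subgroups for connected surfaces.
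\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

For a compact orientable surface $\Sigma$, connected or not, write $\Mod(\Sigma)$ for the mapping class group $\pi_0\Homeo^+(\Sigma)$. Its subgroups often behave like linear groups, and the best known instance is the Tits alternative. A finitely generated linear group with no non-abelian free subgroup is virtually solvable \cite{Tits}, and a subgroup of $\Mod(\Sigma)$ with no such subgroup is virtually abelian \cite{Ivanov84}, \cite{McCarthy}.

The notion of \emph{girth}, due to Schleimer \cite{Schleimer}, measures how close to free a generating set of the whole group can be. A group has infinite girth when it has finite generating sets whose shortest relations are arbitrarily long. Akhmedov \cite{Akhmedov} showed that a finitely generated linear group has infinite girth unless it is virtually solvable. The counterpart for mapping class groups is due to Nakamura; the irreducible case was found independently by Yamagata \cite{Yamagata}.

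\begin{thm}[\cite{Nakamura}] \label{main}
For every compact orientable surface $\Sigma$ and every finitely generated $\Gamma<\Mod(\Sigma)$, exactly one of the following holds:
\begin{itemize}
\item[(a)] $\Gamma$ is virtually abelian;
\item[(b)] $\Gamma$ is not cyclic and has infinite girth.
\end{itemize}
\end{thm}

Our aim is a simpler proof. Nakamura starts from a generating set and looks for two pseudo-Anosov elements in general position with respect to it. To find them he refines Ivanov's structure theory \cite{Ivanov}, first for connected surfaces and then for disconnected ones. He reaches reducible groups through canonical reduction systems and Akhmedov's theorem that infinite girth lifts from non-cyclic quotients.

We fix \emph{one} element with north-south dynamics and move the generators instead. By Neumann's lemma, a single left translation of the generating set makes every generator displace the fixed set of that element, and this is all that ping-pong requires (Proposition~\ref{criterion}). The second element, and the work of constructing it, disappear. The criterion applies directly to $\Gamma$ acting on the laminations of a cut-open surface, so nothing is lifted from a quotient. Any maximal invariant multicurve will do for the cutting, so canonical reduction systems are not needed. What remains is to find an element that is pseudo-Anosov on several pieces at once. This is known \cite[\S6.3]{Ivanov}, and Nakamura quotes it; we prove it by a short count (Proposition~\ref{simultaneous}).

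Other results now cover parts of Theorem~\ref{main}. The work of Hull and Osin on mixed identities \cite{HO} gives infinite girth for finitely generated acylindrically hyperbolic groups, which settles irreducible subgroups for connected surfaces. Amrutam, Banerjee, Gulbrandsen and Mishra \cite{ABGM} reprove this by boundary dynamics. They also prove infinite girth when a finite-index subgroup has a linear quotient that is not virtually solvable, and for surfaces with boundary Hadari's homological representations \cite{Hadari} provide such quotients. None of these results is used below.

Several of our devices are borrowed. Padding generators with staggered powers is the method of \cite{Akhmedov} and \cite{Nakamura}. Padding with powers of a single element appears in \cite[\S3]{AM} for HNN extensions and in \cite[\S2.1]{ABGM} for groups without mixed identities. The count in Proposition~\ref{simultaneous} is in the spirit of Abels, Margulis and So\u{\i}fer \cite{AMS} and of Schottky sets \cite{Gouezel}; see \cite{CU}, \cite{CW} for analogues of that proposition for hyperbolic spaces. The virtually abelian case is handled as in the proofs of the Tits alternative.

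\subsection{Outline}
The criteria for finite and infinite girth are in \S\ref{Girth}. In \S\ref{Elements} and \S\ref{Subgroups} we state the facts quoted about mapping classes and construct the pseudo-Anosov element. Theorem~\ref{main} is proved in \S\ref{Alternative}.

\subsection{Conventions}
Mapping classes may permute the components of $\Sigma$ and of $\partial\Sigma$, and isotopies need not fix the boundary pointwise. A \emph{curve} is the isotopy class of a simple closed curve that is neither null-homotopic nor peripheral. A \emph{multicurve} is a set of distinct curves with disjoint representatives. An element or subgroup is \emph{irreducible} if it preserves no non-empty multicurve. Finite groups count as virtually cyclic.

\section{Girth of Finitely Generated Groups}
\label{Girth}

The girth of a finite generating set of $\Gamma$ is the least length of a non-empty reduced word in the generators and their formal inverses that represents $1$, or $\infty$ if there is no such word. The \emph{girth of $\Gamma$} is the supremum over all finite generating sets.

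\subsection{A Criterion for Finite Girth}
The following is a special case of an observation of Schleimer \cite{Schleimer}.

\begin{lem} \label{finite}
A finitely generated, non-cyclic, virtually abelian group has finite girth.
\end{lem}

\begin{proof}
Let $m$ be the index of an abelian normal subgroup of finite index. Every generating set contains nontrivial elements $a,b$ with $b\neq a^{\pm1}$, and $a^mb^ma^{-m}b^{-m}$ is a relation of length $4m$.
\end{proof}

\subsection{A Criterion for Infinite Girth}
We use Neumann's lemma in the following form \cite{PMNeumann}.

\begin{lem} \label{Neumann}
If a group $G$ acts on a set with all orbits infinite, then for any finite subsets $A,B$ there is $g\in G$ with $gA\cap B=\nil$.
\end{lem}

Indeed, the elements $g$ that fail form a finite union of cosets of point stabilizers, and finitely many cosets of subgroups of infinite index cannot cover a group \cite{BHNeumann}.

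\begin{prop} \label{criterion}
Let a finitely generated group $\Gamma$ act by homeomorphisms on a Hausdorff space $X$, with all orbits infinite. Suppose there are $\sigma\in\Gamma$ and a non-empty finite set $F\subset X$ such that, for each neighborhood $U$ of $F$, we have $\sigma^k(X-U)\subset U$ whenever $|k|$ is large enough. Then $\Gamma$ is not cyclic and has infinite girth.
\end{prop}

\begin{proof}
Take generators $s_1,\dots,s_n$ of $\Gamma$ with $s_1=1$. Lemma~\ref{Neumann}, applied to $A=\bigcup_i s_iF$ and $B=F$, gives $g\in\Gamma$ such that the elements $\gamma_i=gs_i$ all satisfy $\gamma_iF\cap F=\nil$. They still generate $\Gamma$, because $s_i=\gamma_1^{-1}\gamma_i$. Put $\gamma_{-i}=\gamma_i^{-1}$. As $X$ is Hausdorff, $F$ has a neighborhood $U$ disjoint from all the $\gamma_iU$. After replacing $\sigma$ by a power, we have
\begin{equation} \label{pingpong}
\gamma_i(U)\subset X-U \quad (i=\pm1,\dots,\pm n), \qquad
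\sigma^k(X-U)\subset U \quad (k\neq0).
\end{equation}
In particular, $X-U$ is not empty.

Given an integer $M\geq5$, put $x_i=\sigma^{iM}\gamma_i\sigma^{iM}$, so that $x_{-i}=x_i^{-1}$. The elements $\sigma,x_1,\dots,x_n$ generate $\Gamma$. A non-empty reduced word in them of length less than $M$ has the form
\[
w=\sigma^{a_0}x_{i_1}\sigma^{a_1}\cdots x_{i_p}\sigma^{a_p}
 =\sigma^{k_0}\gamma_{i_1}\sigma^{k_1}\cdots\gamma_{i_p}\sigma^{k_p},
\qquad k_t=a_t+(i_t+i_{t+1})M,
\]
where $p\geq0$, $|a_t|<M$, and we set $i_0=i_{p+1}=0$. If $k_t=0$, then $a_t=0$ and $i_{t+1}=-i_t$, which is impossible in a non-empty reduced word. So every $k_t$ is non-zero, and \eqref{pingpong} gives $w(X-U)\subset U$. Hence $w\neq1$, and this generating set has girth at least $M$. In particular $\sigma$ and $x_1$ do not commute, so $\Gamma$ is not cyclic.
\end{proof}

\section{Elements of Mapping Class Groups}
\label{Elements}

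In this section and the next, $S$ and $S_i$ denote compact \emph{connected} orientable surfaces of negative Euler characteristic, other than the pair of pants. Fix a hyperbolic metric on $S$, with length function $\ell$. We identify the compact metrizable space $\PML(S)$ of projective measured laminations with the set of measured laminations of length one, and write $[c]=c/\ell(c)$ for a curve or non-empty multicurve $c$. We quote the following standard facts; see \cite{FLP} and \cite{Ivanov}.

\begin{itemize}
\item[(F1)] The intersection number $\iota$ of measured laminations is continuous, homogeneous in each variable, and $\Mod(S)$-invariant. Only finitely many curves have length below a given bound.
\item[(F2)] An irreducible element of infinite order is pseudo-Anosov. The fixed set $\Fix(f)\subset\PML(S)$ of a pseudo-Anosov element $f$ consists of two points $\lambda_f^+\neq\lambda_f^-$, its \emph{poles}. Outside any neighborhood of $\Fix(f)$, the maps $f^{\pm n}$ converge uniformly to $\lambda_f^\pm$ as $n\to\infty$.
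\item[(F3)] A pole $\lambda$ is not a curve, and the only $\nu\in\PML(S)$ with $\iota(\nu,\lambda)=0$ is $\lambda$ itself.
\item[(F4)] $\Mod(S)$ has a torsion-free subgroup of finite index.
\end{itemize}

A familiar argument with intersection numbers gives a test for irreducibility.

\begin{lem} \label{test}
Let $\alpha$ be a curve and let $u_n\in\Mod(S)$. If $u_n[\alpha]\to\lambda$ and $u_n^{-1}[\alpha]\to\mu$, where $\lambda$ and $\mu$ are distinct poles of pseudo-Anosov elements, then $u_n$ is irreducible for all large $n$.
\end{lem}

\begin{proof}
Otherwise, along a subsequence, $u_n$ preserves a non-empty multicurve $c_n$ and $[c_n]\to\nu\in\PML(S)$. Since $\lambda$ is not a curve, (F1) gives $\ell(u_n\alpha)\to\infty$. Therefore
\[
\iota(\nu,\lambda)=\lim\frac{\iota([c_n],u_n\alpha)}{\ell(u_n\alpha)}
=\lim\frac{\iota([c_n],\alpha)}{\ell(u_n\alpha)}=0,
\]
and $\nu=\lambda$ by (F3). The same argument for $u_n^{-1}$ gives $\nu=\mu$, a contradiction.
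\end{proof}

\section{Subgroups of Mapping Class Groups}
\label{Subgroups}

Pseudo-Anosov elements are \emph{independent} if their fixed sets are disjoint. The one result we quote about subgroups is the following.

\begin{thm}[{\cite[\S5.12 and \S7.15]{Ivanov}}] \label{Ivanov}
An irreducible subgroup of $\Mod(S)$ that is not virtually cyclic contains two independent pseudo-Anosov elements.
\end{thm}

\begin{lem} \label{orbits}
If $G<\Mod(S)$ contains two independent pseudo-Anosov elements, then all its orbits in $\PML(S)$ are infinite, and it contains arbitrarily many pairwise independent pseudo-Anosov elements.
\end{lem}

\begin{proof}
Any $x\in\PML(S)$ is moved by one of the two elements, say $f$. The points $f^nx$ converge to $\lambda_f^+$ without reaching it, so the orbit of $x$ is infinite. Repeated use of Lemma~\ref{Neumann} now gives arbitrarily many pairwise disjoint sets $g\Fix(f)=\Fix(gfg^{-1})$ with $g\in G$.
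\end{proof}

The next statement is essentially Ivanov's \cite[\S6.3]{Ivanov}. We give a direct proof.

\begin{prop} \label{simultaneous}
Let $N\to\Mod(S_i)$, $1\leq i\leq r$, be homomorphisms, each of whose images is torsion-free and contains two independent pseudo-Anosov elements. Then some $\sigma\in N$ is pseudo-Anosov on every $S_i$.
\end{prop}

\begin{proof}
Let $L=2r+1$. For each $i$, Lemma~\ref{orbits} gives $f_{i,1},\dots,f_{i,L}\in N$ that are pseudo-Anosov and pairwise independent on $S_i$. Choose pairwise disjoint neighborhoods $U_{i,1},\dots,U_{i,L}\subset\PML(S_i)$ of their fixed sets, and a curve $\alpha_i$ in $S_i$. For $n\geq1$ consider the products
\[
\sigma=\big(f_{1,j_1}^nf_{1,k_1}^n\big)\cdots\big(f_{r,j_r}^nf_{r,k_r}^n\big),
\qquad j_1,k_1,\dots,j_r,k_r\in\{1,\dots,L\}.
\]

Fix $i$ and drop it from the subscripts. A cyclic permutation of the factors conjugates $\sigma$ to
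\[
u=f_k^n\,g\,f_j^n,
\]
where $g$ is a product of the other $r-1$ brackets, and so does not depend on $(j,k)$. Call the choice of the $2r$ indices \emph{good for $i$} if
\[
gf_j^n[\alpha]\notin U_k \qquad\text{and}\qquad g^{-1}f_k^{-n}[\alpha]\notin U_j.
\]
With the other indices fixed, the first condition fails for at most one $k$ for each $j$, and the second fails for at most one $j$ for each $k$. So the proportion of choices that are not good for $i$ is at most $2/L$.

Since $2r<L$, for each $n$ some choice is good for every $i$. There are finitely many choices, so one of them works for infinitely many $n$. Fix it, and let $n\to\infty$ through these values. For every $i$ we then have
\[
u[\alpha]\in f_k^n\big(\PML(S_i)-U_k\big), \qquad
u^{-1}[\alpha]\in f_j^{-n}\big(\PML(S_i)-U_j\big).
\]
By (F2), these points converge to $\lambda_{f_k}^+$ and $\lambda_{f_j}^-$, which are distinct whether or not $j=k$. By Lemma~\ref{test}, for large $n$ the element $\sigma$ is irreducible on every $S_i$. It is then nontrivial on $S_i$, hence of infinite order there, hence pseudo-Anosov.
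\end{proof}

\section{Girth Alternative}
\label{Alternative}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{finite}, (a) and (b) exclude each other. We show that one of them holds. The torus and the one-holed torus have the same mapping class group, so removing a disk from each torus component embeds $\Mod(\Sigma)$ in the mapping class group of the new surface. As in \cite{Nakamura}, we may therefore assume that no component of $\Sigma$ is a torus.

Multicurves in $\Sigma$ have bounded size, so there is a maximal $\Gamma$-invariant multicurve $C$, possibly empty. Cut $\Sigma$ along $C$ to obtain a compact surface $\Sigma_C$, and call its components \emph{pieces}. Cutting defines a homomorphism from the stabilizer of $C$ in $\Mod(\Sigma)$ to $\Mod(\Sigma_C)$, whose kernel is generated by the Dehn twists about the curves of $C$ \cite[\S2]{BLM}. For a piece $S$, let $G_S<\Mod(S)$ be the image of the stabilizer of $S$ in $\Gamma$.

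Each $G_S$ is irreducible. Indeed, suppose it preserved a non-empty multicurve $D$ of $S$. Then $\gamma D$ would depend only on the piece $\gamma S$, for $\gamma\in\Gamma$, and adding these translates to $C$ would give a larger invariant multicurve.

\smallskip
\emph{Case 1: every $G_S$ is virtually cyclic.} In each $G_S$ choose a cyclic subgroup $\langle f_S\rangle$ of finite index that preserves each component of $\partial S$. Represent $f_S$ by a homeomorphism that is the identity near $\partial S$, and extend it by the identity to $\Sigma$. These extensions and the twists about the curves of $C$ have disjoint supports, so they generate an abelian group $A<\Mod(\Sigma)$. The elements of $\Gamma$ that preserve every piece $S$ and act on it by a power of $f_S$ form a subgroup of finite index. By the description of the kernel, this subgroup lies in $A$. Thus (a) holds.

\smallskip
\emph{Case 2: some $G_S$ is not virtually cyclic.} Let $S_1,\dots,S_r$ be all the pieces with this property. None is a sphere, disk, annulus or pair of pants, since those have finite mapping class groups. As $G_{\gamma S}\cong G_S$ for $\gamma\in\Gamma$, the group $\Gamma$ permutes the $S_i$, and so it acts by homeomorphisms on the Hausdorff space
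\[
X=\PML(S_1)\sqcup\dots\sqcup\PML(S_r).
\]
By Theorem~\ref{Ivanov}, each $G_{S_i}$ contains two independent pseudo-Anosov elements. By Lemma~\ref{orbits}, all orbits of $\Gamma$ in $X$ are infinite.

By (F4), some finite-index subgroup $N<\Gamma$ preserves each $S_i$ and has torsion-free image in each $\Mod(S_i)$. This image has finite index in $G_{S_i}$, so it contains positive powers of the two independent elements. Proposition~\ref{simultaneous} gives $\sigma\in N$ that is pseudo-Anosov on every $S_i$. Let $F\subset X$ be the set of its $2r$ poles. By (F2), $\sigma$ and $F$ satisfy the hypothesis of Proposition~\ref{criterion}. Thus (b) holds.
\end{proof}

\begin{rem}
If $\Gamma$ is generated by $d$ elements and is not virtually abelian, the generating sets of large girth constructed here all have $d+2$ elements.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AMS}
H.~Abels, G.~A.~Margulis and G.~A.~So\u{\i}fer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. \textbf{91} (1995), 1--30.

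\bibitem{Akhmedov}
A.~Akhmedov, \emph{The girth of groups satisfying Tits alternative}, J. Algebra \textbf{287} (2005), 275--282.

\bibitem{AM}
A.~Akhmedov and P.~Mishra, \emph{Girth alternative for HNN extensions}, arXiv:2211.13326.

\bibitem{ABGM}
T.~Amrutam, A.~Banerjee, D.~L.~Gulbrandsen and P.~Mishra, \emph{Boundary dynamics, cubical actions, and infinite girth}, arXiv:2608.31124.

\bibitem{BLM}
J.~S.~Birman, A.~Lubotzky and J.~McCarthy, \emph{Abelian and solvable subgroups of the mapping class groups}, Duke Math. J. \textbf{50} (1983), 1107--1120.

\bibitem{CU}
M.~Clay and C.~Uyanik, \emph{Simultaneous construction of hyperbolic isometries}, arXiv:1609.05579.

\bibitem{CW}
J.~Cui and R.~Wan, \emph{A general construction of simultaneously hyperbolic elements}, arXiv:2505.09454.

\bibitem{FLP}
A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

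\bibitem{Gouezel}
S.~Gou\"ezel, \emph{Exponential bounds for random walks on hyperbolic spaces without moment conditions}, Tunis. J. Math. \textbf{4} (2022), 635--671.

\bibitem{Hadari}
A.~Hadari, \emph{Non virtually solvable subgroups of mapping class groups have non virtually solvable representations}, arXiv:1805.01527.

\bibitem{HO}
M.~Hull and D.~Osin, \emph{Transitivity degrees of countable groups and acylindrical hyperbolicity}, Israel J. Math. \textbf{216} (2016), 307--353.

\bibitem{Ivanov84}
N.~V.~Ivanov, \emph{Algebraic properties of the Teichm\"uller modular group}, Dokl. Akad. Nauk SSSR \textbf{275} (1984), 786--789.

\bibitem{Ivanov}
N.~V.~Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. \textbf{115}, Amer. Math. Soc., 1992.

\bibitem{McCarthy}
J.~McCarthy, \emph{A ``Tits-alternative'' for subgroups of surface mapping class groups}, Trans. Amer. Math. Soc. \textbf{291} (1985), 583--612.

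\bibitem{Nakamura}
K.~Nakamura, \emph{The girth alternative for mapping class groups}, Groups Geom. Dyn. \textbf{8} (2014), 225--244; arXiv:1105.5422.

\bibitem{BHNeumann}
B.~H.~Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem{PMNeumann}
P.~M.~Neumann, \emph{The structure of finitary permutation groups}, Arch. Math. (Basel) \textbf{27} (1976), 3--17.

\bibitem{Schleimer}
S.~Schleimer, \emph{On the girth of groups}, preprint.

\bibitem{Tits}
J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\bibitem{Yamagata}
S.~Yamagata, \emph{The girth of convergence groups and mapping class groups}, Osaka J. Math. \textbf{48} (2011), 233--249.

\end{thebibliography}

\end{document}
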